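\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title{Ergodic Averages over Polynomially Shrinking Sectors of $\mathbb Z[i]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every uniquely ergodic system, averages along $\Omega$ over Gaussian integers of norm at most $N$ converge uniformly over all sectors of width at least $N^{-2/5+\eps}$. The range previously known was $N^{-o(1)}$. For widths down to $N^{-1/2+\eps}$, the natural limit, we obtain a lower bound of the correct order, and convergence under the Lindel\"of hypothesis. The main input is a Weyl-strength sixth moment bound for the angular Hecke $L$-functions of $\mathbb Q(i)$. It also extends the prime number theorem in sectors from width $N^{-3/10+\eps}$ to $N^{-1/3+\eps}$.

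For general finitely generated multiplicative actions we determine the exact range: sector and disk averages agree for all such actions if and only if the width is $N^{-o(1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How narrow can a sector of $\Z[i]$ be before the dynamics of prime factorization distinguishes it from the disk? Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. Let $K_{s,\gamma}(N)$ be the set of nonzero Gaussian integers with norm $\N(n)\le N$ and argument in $[s,s+\gamma)$, and let $B_N:=K_{0,2\pi}(N)$. Burgin and Giannitsi \cite{BG} proved that ergodic averages along $\Omega$ converge over sectors of width $N^{-o(1)}$, and that averages for finitely generated multiplicative actions can be compared with the disk for widths above a small negative power of $\log N$.

They posed two questions \cite[Section 5]{BG}. The first is whether convergence along $\Omega$ persists down to width $N^{-1/2+\eps}$. This would be optimal, because a sector of width $\frac12N^{-1/2}$ can be empty. The second is whether the multiplicative comparison holds for all widths $N^{-o(1)}$. We settle the second question, with a converse. For the first we reach the exponent $2/5$; unconditional convergence between $2/5$ and $1/2$ remains open.

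Put $\xi^k(n):=(n/|n|)^{4k}$ and $L(s,\xi^k):=\sum_\fa\xi^k(\fa)\N(\fa)^{-s}$, summed over nonzero ideals. By the \emph{Lindel\"of hypothesis} we mean the bound $L(\frac12+it,\xi^k)\ll_\epsilon(k(1+|t|))^\epsilon$ for $k\ge1$, $t\in\R$ and every $\epsilon>0$.

\begin{mainthm}\label{A}
Let $T$ be a continuous map of a compact metric space $X$ with exactly one invariant Borel probability measure $\mu$. Let $f\in C(X)$ and $0<\eps<1/3$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item As $N\to\infty$,
\[
\sup_{N^{-2/5+\eps}\le\gamma\le2\pi}\ \sup_{s,\,x}\Big|\E_{n\in K_{s,\gamma}(N)}f(T^{\Omega(n)}x)-\int_Xf\,d\mu\Big|\longrightarrow0 .
\]
Under the Lindel\"of hypothesis, $2/5$ may be replaced by $1/2$.
\item If $f\ge0$, then unconditionally
\[
\liminf_{N\to\infty}\ \inf_{N^{-1/2+\eps}\le\gamma\le2\pi}\ \inf_{s,\,x}\ \E_{n\in K_{s,\gamma}(N)}f(T^{\Omega(n)}x)\ \ge\ \log(1+2\eps)\int_Xf\,d\mu .
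\]
\end{enumerate}
\end{mainthm}

Part (a) comes from a comparison in total variation. Let $p(E,j)$ be the proportion of $n\in E$ with $\Omega(n)=j$.

\begin{mainthm}\label{B}
Let $0<\eps<1/3$. Uniformly in $s$ and in $N^{-2/5+\eps}\le\gamma\le2\pi$,
\[
\sum_{j\ge0}\big|p(K_{s,\gamma}(N),j)-p(B_N,j)\big|\ll_\eps(\log N)^{-1/20}.
\]
Under the Lindel\"of hypothesis, $2/5$ may be replaced by $1/2$.
\end{mainthm}

In particular, the shift invariance of \cite[Theorem B]{BG} passes from the disk to all these sectors. The arithmetic input is the following moment bound.

\begin{mainthm}\label{C}
For every $\epsilon>0$ there is $A_0$ such that, for $H\ge1$ and $t\in\R$,
\[
\sum_{1\le k\le H}|L(\tfrac12+it,\xi^k)|^6\ll_\epsilon H^{2+\epsilon}(1+|t|)^{A_0},\qquad
\sum_{1\le k\le H}|L(\tfrac12+it,\xi^k)|^4\ll_\epsilon H^{3/2+\epsilon}(1+|t|)^{A_0}.
\]
\end{mainthm}

We turn to actions $(S_n)$ of $(\Z[i]\setminus\{0\},\cdot)$ by continuous maps of a compact metric space $Y$, with the terminology of \cite{DLMS,BG}. The \emph{generators} are the maps $S_p$ with $p$ prime, and the action is \emph{finitely generated} if there are finitely many of them. It is \emph{strongly uniquely ergodic} if exactly one probability measure $\nu$ is invariant under $S_p$ for all primes $p$ outside some set with $\sum1/\N(p)<\infty$. Write $\sinc t:=(\sin t)/t$.

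\begin{mainthm}\label{D}
Let $d\ge2$ and $0<\delta<1-\sinc(\pi/d)$. For every action with at most $d$ generators, every $g\in C(Y)$, $y\in Y$, $N\ge2$, and every nonempty $K_{s,\gamma}(N)$,
\[
\Big|\E_{n\in K_{s,\gamma}(N)}g(S_ny)-\E_{n\in B_N}g(S_ny)\Big|\ll_{d,\delta}\|g\|_\infty\Big(\frac{\log(4\pi/\gamma)}{\log N}\Big)^{\delta}.
\]
\end{mainthm}

The threshold $1-\sinc(\pi/d)$ is sharp (Proposition \ref{exponent}). For comparison, \cite[Theorem C]{BG} has the exponent $(1-\sinc(\pi/4d))/(256(d+1))$, in a logarithmic range of widths. The range of widths in Theorem \ref{D} is also sharp.

\begin{mainthm}\label{E}
For a sequence $0<\gamma_N\le1$, the following are equivalent. In \textnormal{(ii)} and \textnormal{(iii)}, convergence is uniform over nonempty sectors with $\gamma\ge\gamma_N$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\log(1/\gamma_N)=o(\log N)$.
\item For every finitely generated action and $g\in C(Y)$, the difference in Theorem \ref{D} tends to $0$ uniformly in $y$.
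\item For every finitely generated, strongly uniquely ergodic action, $g\in C(Y)$ and $y\in Y$, we have $\E_{n\in K_{s,\gamma}(N)}g(S_ny)\to\int g\,d\nu$.
\end{enumerate}
\end{mainthm}

\medskip
Ergodic averages along $\Omega$ were introduced by Bergelson and Richter \cite{BR}. Donoso, Le, Moreira and Sun \cite{DLMS} treated dilates of a fixed region of $\Z[i]$, C\'espedes and Donoso \cite{CD} treated number fields, and Ku\'s \cite{Kus} proved Hal\'asz theorems in sectors. We know of no earlier result for $\Omega$ in all sectors of polynomial width. For primes, Ricci \cite{Ricci} obtained the asymptotic formula at width $N^{-3/10+\eps}$ (see also Stucky \cite{Stucky}), and Harman and Lewis \cite{HL} a lower bound at width $N^{-0.381}$. Corollary \ref{primes} improves Ricci's exponent to $1/3$. Our deduction of Theorem \ref{B} follows the strategy of Matom\"aki and Ter\"av\"ainen \cite{MT} for the M\"obius function in all short intervals; see \cite{MPPTW} for the current exponent in that problem.

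Theorem \ref{C} is an analogue of Heath-Brown's twelfth moment of $\zeta$ \cite{HB78} and of Jutila's sixth moment in the $t$-aspect \cite{Jutila}. Sarnak's sharp fourth moment \cite{Sarnak} requires a long average over $t$ as well. In the $k$-aspect alone, no sharp moment beyond the second is known (see \cite{JT}), and combining that moment with the Weyl bound gives only $H^{7/3+\epsilon}$ and $H^{5/3+\epsilon}$ in Theorem \ref{C}. Our proof is modelled on Iwaniec's spectral proof of the twelfth moment \cite{Iw80}. The off-diagonal terms are Poincar\'e series evaluated at $i$. This device is familiar from quadratic congruences \cite{DFI}, and Ji \cite{Ji} recently used it to evaluate the second moment of this family over $H\le k\le2H$. What we add is a bound for many short ranges of $k$ at once. Reznikov \cite{Rez} has a related spectral identity for Maass forms.

\medskip
\noindent\textbf{Proof Outline}\\
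We bound the second moment of $L(\frac12+it,\xi^k)$ over $R$ intervals of length $G$ by essentially $RG+R^{1/2}HG^{-1/2}$. The saving $R^{1/2}$ comes from the local Weyl law at $i$ and Plancherel's theorem. Taking $G$ just below the square of a large value gives Theorem \ref{C}.

A sector of width $1/H$ is detected by the characters $\xi^k$ with $|k|$ up to about $H$. We extract a small prime factor and decompose the remaining variable. If $H^{5/2}<N$, then either the pieces form two groups of size at least $H$, and the large sieve applies, or two smooth pieces leave a remainder of size below $H$. In the second case the fourth moment gives the bound $N^{1/2}H^{5/4}$, which is less than $N$ in the same range.

For Theorem \ref{D} we write $\log\N(n)$ as a sum over prime divisors, as in the work of Wirsing and Hal\'asz. This expresses the sector average, viewed as a function of $s$, through convolutions of similar functions at smaller scales. The convolutions contract the mean-zero part by the factor $\sinc(\pi/d)$, a constant that also appears in \cite[Section 3.1]{BG}.

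\medskip
We end with notation. The symbol $\E$ denotes a uniform average, $e(x):=e^{2\pi ix}$, and $\tau$, $\Lambda$, $\mu_{\Z[i]}$ are the divisor, von Mangoldt and M\"obius functions of $\Z[i]$. Functions on ideals are also viewed as functions on elements. An element $a+bi$ is \emph{primitive} if $\gcd(a,b)=1$. We fix a smooth $\chi\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\chi(2^jx)=1$ for $x>0$. Comparing lattice points with area gives, uniformly in $s$, $\gamma$, $x>0$ and $q\ne0$,
\begin{equation}\label{count}
\#\{n\in K_{s,\gamma}(x):q\mid n\}=\frac{\gamma x}{2\N(q)}+O\Big(\frac{x^{1/2}}{\N(q)^{1/2}}\Big).
\end{equation}

\section{Proof of the Moment Estimate}

\subsection{Auxiliary results}
In this section $\epsilon>0$ is small and $H$ is large. We write $U\la V$ for $U\ll H^{C\epsilon}V$ with $C$ absolute, and call a quantity \emph{negligible} if it is $O_B(H^{-B})$ for all $B$. Let $1\le M\le H^{1+\epsilon}$, let $w$ be supported in $[1/2,2]$ with $w^{(j)}\ll_jH^{j\epsilon}$ for $j\ge0$, and put
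\[
S(k):=\sum_{m\in\Z[i]\setminus\{0\}}w\big(\N(m)/M\big)e^{ik\arg m}\qquad(k\in\Z).
\]

\begin{proposition}\label{short}
Let $H^{1/2+2\epsilon}\le G\le H$, and let $k_1,\dots,k_R\in[H,2H]$ be $G$-separated integers. Then
\[
\sum_{r\le R}\ \sum_{|k-k_r|\le G}|S(k)|^2\la M\big(RG+R^{1/2}HG^{-1/2}\big).
\]
\end{proposition}

Let $\Gamma:=\mathrm{SL}_2(\Z)$ and let $\Gamma_\infty$ be the stabilizer of $\infty$. Let $d\varpi$ be counting measure on an orthonormal basis of Maass cusp forms, together with $dt/4\pi$ on the Eisenstein series $E(z,\frac12+it)$. Each such form $u_\varpi$ has a real spectral parameter $t_\varpi$ and nonzero Fourier modes $\rho_\varpi(\ell)y^{1/2}\mathrm K_{it_\varpi}(2\pi|\ell|y)e(\ell x)$. We use the local Weyl law, a consequence of the pre-trace formula \cite[\S13.2]{Iw02},
\begin{equation}\label{weyl}
\int_{|t_\varpi-t|\le1}|u_\varpi(i)|^2\,d\varpi\ll1+|t|,
\end{equation}
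and the spectral large sieve \cite[Theorem 2]{DI}: for $T\ge1$,
\begin{equation}\label{sls}
\int_{|t_\varpi|\le T}\Big|\sum_{|\ell|\asymp Y}b_\ell\rho_\varpi(\ell)\Big|^2\frac{d\varpi}{\cosh\pi t_\varpi}\ll(T^2+Y^{1+\epsilon})\|b\|_2^2 .
\end{equation}

\begin{lemma}\label{poincare}
Suppose that $T,Y,1/X\ll H^{10}$ and $T\ge1$. Let $a_\ell$ be supported on $|\ell|\asymp Y$. Let $g$ be smooth, supported on $\{x\asymp X\}\cap(0,1]$, with $x^jg^{(j)}(x)\ll_jH^{10}T^j$. Put $\|g\|^2:=\int|g(x)|^2dx/x$ and
\[
P(z):=\sum_{\ell}a_\ell\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}g(|\ell|\operatorname{Im}\sigma z)\,e(\ell\operatorname{Re}\sigma z).
\]
Then $P(i)\la(Y/X)^{1/2}(T+Y^{1/2})\|a\|_2\,(\|g\|+H^{-100})$.
\end{lemma}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{poincare}]
The function $P$ is smooth, compactly supported modulo $\Gamma$, and orthogonal to constants. Spectral expansion and unfolding give
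\begin{equation}\label{expansion}
P(i)=\int u_\varpi(i)J(t_\varpi)\sum_\ell\frac{a_\ell|\ell|^{1/2}\,\overline{\rho_\varpi(\ell)}}{(\cosh\pi t_\varpi)^{1/2}}\,d\varpi,
\end{equation}
where $J(t):=(\cosh\pi t)^{1/2}\int g(x)\mathrm K_{it}(2\pi x)x^{-3/2}dx$.

For $|t|\le1$, the bound $\mathrm K_{it}(2\pi x)\ll\log(2/x)$ gives $J(t)\la X^{-1/2}\|g\|$. For $|t|\ge1$, use
\[
\mathrm K_{it}=\frac{\pi(I_{-it}-I_{it})}{2i\sinh\pi t},\qquad I_{it}(2\pi x)=\sum_{n\ge0}\frac{(\pi x)^{2n+it}}{n!\,\Gamma(n+1+it)},
\]
and $|\Gamma(n+1+it)|\ge n!\,(\pi t/\sinh\pi t)^{1/2}$. They yield
\[
J(t)\ll|t|^{-1/2}\sum_{\pm}\sum_{n\ge0}\frac{\pi^{2n}}{n!^2}|G_n(\pm t)|,\qquad G_n(t):=\int g(x)x^{2n-1/2+it}\,\frac{dx}x .
\]
Since $x\le1$ on the support of $g$, Plancherel's theorem gives $\int(|G_n|^2+|G_n'|^2)\,dt\la X^{-1}\|g\|^2$ uniformly in $n$. By Sobolev's inequality on unit intervals, the same bound holds for $\sum_{j\in\Z}\sup_{|t-j|\le1}|G_n(t)|^2$. Hence \eqref{weyl} gives
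\[
\int|u_\varpi(i)J(t_\varpi)|^2d\varpi\la X^{-1}\|g\|^2 .
\]
Integration by parts gives $G_n(t)\ll_jH^{20}((T+n)/|t|)^j$. So the range $|t_\varpi|>H^\epsilon T$ contributes a negligible multiple of $\|a\|_2$ to \eqref{expansion}. In the remaining range, apply Cauchy--Schwarz and \eqref{sls}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Fix $\phi_0\in C_c^\infty((-1,1))$ such that $\phi(x):=\frac1{2\pi}\int\phi_0(\vartheta)e^{-ix\vartheta}d\vartheta$ is nonnegative, and at least $1$ on $[-1,1]$. On $[-\pi,\pi]$ put
\[
\Psi(\vartheta):=G\phi_0(G\vartheta)\sum_re^{ik_r\vartheta}.
\]
Its Fourier coefficients are $\sum_r\phi((k-k_r)/G)$. By separation these are $O(1)$, and their sum is $O(RG)$. Thus $\|\Psi\|_\infty\ll RG$ and $\|\Psi\|_2^2\ll RG$. The sum in the proposition is at most
\[
\sum_{m,m'}w\big(\N(m)/M\big)\,\overline w\big(\N(m')/M\big)\,\Psi\big(\arg(m/m')\big).
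\]
Split $\Psi$ into pieces $\Psi(\vartheta)\chi(\pm\vartheta/\Theta)$, with $\Theta$ dyadic and $H^{2\epsilon-1}\le\Theta\le2/G$, and a remainder supported on $|\vartheta|\le2H^{2\epsilon-1}$. In the remainder, $m\overline{m'}$ has real part $O(M)$ and imaginary part $O(H^{3\epsilon})$. By the divisor bound there are $\la M$ such pairs, and they contribute $\la MRG$. We treat a piece $\Psi_\Theta$ with the plus sign; the other sign is symmetric.

\smallskip
\emph{Step 1: Poisson summation.} Write $m'=dm_0$ with $m_0$ primitive and $d\ll M^{1/2}$ a positive integer. The pairs $\pm m_0$ correspond to the cosets $\sigma\in\Gamma_\infty\backslash\Gamma$, where $m_0=c_1i+c_2$ if $\sigma$ has bottom row $(c_1,c_2)$. With $z=x+iy:=\sigma i$ we have $\N(m_0)=1/y$ and $\Z[i]=m_0(\Z+\Z z)$. Writing $m=m_0(n+hz)$, we see that a given $d$ contributes $2\sum_\sigma\Pi(\sigma i)$, where
\[
\Pi(z):=\overline w\Big(\frac{d^2}{yM}\Big)\sum_{h\ge1}\sum_{n\in\Z}w\Big(\frac{|n+hz|^2}{yM}\Big)\Psi_\Theta\big(\arg(n+hz)\big).
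\]
Put $\psi(\rho):=\Psi_\Theta(\arccot\rho)$, which is supported on $\rho\asymp1/\Theta$. Poisson summation in $n$ gives
\begin{equation}\label{poisson}
\Pi(z)=\overline w\Big(\frac{d^2}{yM}\Big)\sum_{h\ge1}\sum_{\nu\in\Z}e(\nu hx)\,hy\int w\Big(\frac{h^2y(1+\rho^2)}M\Big)\psi(\rho)e(-\nu hy\rho)\,d\rho .
\end{equation}
Only $y\asymp d^2/M$ and $h\asymp\Theta M/d$ contribute, so $hy\asymp\Theta d$.

The function $\psi$ is a sum of terms with phase $k_r\arccot\rho$, whose derivative is of order $H\Theta^2$. The amplitudes vary on the scale $H^{-\epsilon}/\Theta$, and $H\Theta\ge H^{2\epsilon}$. Repeated integration by parts therefore shows that $\nu=0$ and $|\nu|>H^{1+\epsilon}\Theta/d$ contribute negligibly. Divide the other $\nu$ into ranges $|\nu|\asymp V$ of fixed sign, and set $\ell:=\nu h$. Then
\[
|\ell|\asymp Y:=\frac{V\Theta M}d\ll\frac{H^{2+2\epsilon}}{G^2},\qquad
|\ell|y\asymp X:=V\Theta d\ll H^{1+\epsilon}\Theta^2\ll H^{-3\epsilon}.
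\]

\emph{Step 2: separation of variables.} Insert into \eqref{poisson} the redundant condition $h\asymp\Theta M/d$ and a redundant smooth cutoff $\chi_1(|\ell|y/X)$. Then write both copies of $w$ as $w(v)=\int\widetilde w(t)v^{it}dt$. Here $\int|\widetilde w|\la1$, and $|t|>H^{2\epsilon}$ is negligible. For fixed Mellin variables $t_1,t_2$, substitute $v=|\ell|y$ and $hy=v/|\nu|$. The sum over $\sigma$ becomes the value $P(i)$ of Lemma \ref{poincare}, with
\[
g(v)=\chi_1(v/X)\,v^{1+it_1+it_2}\int(1+\rho^2)^{it_2}\psi(\rho)e(\mp v\rho)\,d\rho,\qquad
|a_\ell|\le\sum_{\nu h=\ell,\ |\nu|\asymp V}\frac1{|\nu|}.
\]
Thus $\|a\|_2\la Y^{1/2}/V$, and Plancherel's theorem gives
\[
\|g\|^2\ll X\int|\psi(\rho)|^2d\rho\ll X\Theta^{-2}RG .
\]
Each application of $v\,d/dv$ to $g$ costs $O(H^{2\epsilon}+X/\Theta)$. We may therefore take $T=H^{1+2\epsilon}/G$, and then $Y\ll T^2$. The lemma gives
\[
P(i)\la\frac{TY(RG)^{1/2}}{V\Theta}\la\frac Md\,R^{1/2}HG^{-1/2}.
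\]
Summing over $d$, $V$ and $\Theta$ completes the proof.
\end{proof}

\subsection{Large values}

\begin{proof}[Proof of Theorem \ref{C}]
Proposition \ref{short} with $G=H$ and $R=1$ gives $\sum_{H\le k\le2H}|S(k)|^2\la MH$. We claim that
\begin{equation}\label{S6}
\sum_{H\le k\le2H}|S(k)|^6\la M^3H^2 .
\end{equation}
For $1\le V\ll M^{1/2}$, let $\mathcal R$ be the set of $k\in[H,2H]$ with $V<M^{-1/2}|S(k)|\le2V$. It suffices to show that $|\mathcal R|V^6\la H^2$. Let $H^{C\epsilon}$ be the loss in Proposition \ref{short}, and put $G:=V^2H^{-(C+2)\epsilon}\le H$.

If $G<H^{1/2+2\epsilon}$, then $V^4\la H$ and the second moment suffices. Otherwise, apply the proposition to a maximal $G$-separated subset of $\mathcal R$:
\[
|\mathcal R|V^2\ll H^{C\epsilon}\big(|\mathcal R|G+|\mathcal R|^{1/2}HG^{-1/2}\big).
\]
The first term is absorbed by the left side, so $|\mathcal R|\la H^2V^{-4}G^{-1}\la H^2V^{-6}$. This proves \eqref{S6}. By Cauchy--Schwarz, the fourth moment of $S$ is $\la M^2H^{3/2}$.

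It remains to treat $L(\frac12+it,\xi^k)$ for $H\le4k\le2H$. If $|t|>H^\epsilon$, the convexity bound suffices, with $A_0$ large in terms of $\epsilon$. Otherwise use the approximate functional equation \cite[Theorem 5.3]{IK}, with gamma factor $\pi^{-s}\Gamma(s+2k)$. Split its two sums dyadically, and write their weights as Mellin integrals on the line with real part $\epsilon$. Up to a negligible error,
\[
|L(\tfrac12+it,\xi^k)|\la\sum_\pm\ \sum_{\substack{M\le H^{1+\epsilon}\\ \text{dyadic}}}M^{-1/2}\int_{|v|\le H^\epsilon}|S_{M,\,v\pm t}(4k)|\,e^{-v^2/2}dv,
\]
where $S_{M,u}$ is the sum $S$ with $w(x)=\chi(x)x^{-1/2-\epsilon-iu}$. Minkowski's inequality gives both bounds, after renaming $\epsilon$.
\end{proof}

\section{Proof for the \texorpdfstring{$\Omega$}{Omega} averages}

\subsection{Auxiliary results}
Fix $\kappa\in\{\frac13,\frac25,\frac12\}$, $0<\eps<1/3$ and $0<\eta\le\eps/100$. All implied constants may depend on these. Put
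\[
P:=\exp\big((\log N)^{19/20}\big),\qquad Q:=N^\eta,\qquad H:=N^{\kappa-\eps+\eta}.
\]
A sector is \emph{admissible} if $\gamma\ge N^{-\kappa+\eps}$. For a function $\beta$ on ideals, write
\[
\Delta(\beta):=\sup_{\text{admissible}}\Big|\E_{n\in K_{s,\gamma}(N)}\beta(n)-\E_{n\in B_N}\beta(n)\Big|,\qquad \widehat\beta(k):=\sum_\fa\beta(\fa)\xi^k(\fa).
\]
The transform $\widehat\beta$ turns Dirichlet convolutions into products. Sums over $k$ run over $0<|k|\le H$. Let $I$ and $I'$ be the sets of prime ideals with norm in $(P,Q]$ and in $(N^{1/2},N^{1/2+\eps-4\eta}]$, respectively.

\begin{proposition}\label{key}
Let $g$ be completely multiplicative on ideals, with $|g|\le1$, and with a constant value $z$ on the prime ideals of norm greater than $Q$. The following hold uniformly in $g$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $\eps\le1/100$. If $\kappa=2/5$, or if $\kappa=1/2$ and the Lindel\"of hypothesis holds, then $\Delta(\one_I*g)\ll(\log N)^{-2}$.
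\item If $\kappa=1/2$, then $\Delta(\one_I*\one_{I'}*g)\ll(\log N)^{-2}$.
\end{enumerate}
\end{proposition}

Let $\mathcal E$ be the set of ideals divisible by some $\fp^j$ with $j\ge2$ and $\N(\fp^j)>Q$.

\begin{lemma}\label{rare}
In an admissible sector, the proportion of elements in $\mathcal E$ is $O(N^{-\eta/2})$. The proportion that have no prime factor in $I$, or have a repeated one, is $O((\log N)^{-1/20})$.
\end{lemma}

\begin{lemma}\label{smoothing}
Fix $B\ge1$ and put $\delta:=(\log N)^{-B-1}$. Let $W(\fa):=W_0(\N(\fa)/N)$, where $0\le W_0\le1$ is supported in $[\delta,1]$, equals $1$ on $[2\delta,1-\delta]$, and satisfies $W_0^{(j)}\ll_j\delta^{-j}$. Suppose that on $B_N$ we have $\beta\ll N^{\eta/4}$, and $\beta\ll\log N$ outside $\mathcal E$. Then
\[
\Delta(\beta)\ll(\log N)^{-B}+\frac1N\sum_k|\widehat{\beta W}(k)|.
\]
\end{lemma}

Fix an integer $A$, large in terms of $\eta$. A \emph{factor of size $M\ge1$} is a function bounded by $1$ and supported on $M/2\le\N(\fa)\le2M$. We call it
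\begin{itemize}
\item \emph{short} if $M\le2Q^2$;
\item \emph{smooth} if it equals $w(\N(\fa)/M)$ with $w$ supported in $[1/2,2]$ and $\|w\|_{C^A}\le1$;
\item \emph{regular} if $M\ge P/2$ and it equals $c(\fa)w(\N(\fa)/M)$, where $w$ has total variation $O(1)$ and $c$ is $1$, $\mu_{\Z[i]}$ or the indicator of the primes.
\end{itemize}
A \emph{product} is a convolution of $O(1)$ factors, and its size is the product of their sizes. A function is \emph{decomposable} if, on ideals of norm at most $N$, it is an integral of products of short and smooth factors against a measure of total variation $(\log N)^{O(1)}$.

A smooth weight on a product, such as $W$, can be removed by Mellin inversion. Indeed, the twist $\N(\fa)^{it}$ distributes over the factors and multiplies their $C^A$ norms and variations by $O((1+|t|)^A)$. This is absorbed by the decay of the Mellin transform, at a total cost of $(\log N)^{O(1)}$. We refer to this as \emph{separating variables}.

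\begin{lemma}\label{decomp}
For $g$ as in Proposition \ref{key}, there is a decomposable $g^*$ with $|g^*|\le\tau$ and $g^*=g$ outside $\mathcal E$.
\end{lemma}

\begin{lemma}\label{means}
Let $F,F'$ be products of sizes $M,M'\ll N$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item We have $\sum_k|\widehat F(k)|^2\ll(H+M)M(\log N)^{O(1)}$.
\item If $M,M'\ge H$ and $f$ is a regular factor of size $M_0$, then for every $B$ we have $\sum_k|\widehat f(k)\widehat F(k)\widehat{F'}(k)|\ll_BM_0MM'(\log N)^{-B}$.
\item If $F$ consists of at most two factors, all smooth, then $\sum_k|\widehat F(k)|^2\ll MH^{3/2+\eta}$.
\end{enumerate}
\end{lemma}

The last lemma is a variant of a standard combinatorial device; compare \cite[Section 4]{MT}.

\begin{lemma}\label{dichotomy}
Let $x_1,\dots,x_r\ge0$ have sum $\sigma>2$. Suppose that they cannot be split into two groups, each with sum at least $1$. Then the $x_i\le\sigma-2$ have sum less than $1$. If $\sigma\ge5/2$, we can delete at most two terms, each exceeding $1/2$, so that the rest have sum less than $1$.
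\end{lemma}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{rare}]
There are $O(x^{1/2})$ proper prime powers of norm at most $x$. By \eqref{count}, the sector therefore contains $O(\gamma NQ^{-1/2}+N^{1/2}\log N)$ elements of $\mathcal E$, and $O(\gamma N/P+N^{1/2}\log N)$ elements with a repeated prime factor in $I$. Selberg's upper bound sieve, with \eqref{count} for the remainders, shows that $O(\gamma N\log P/\log Q+Q^2N^{1/2})$ elements have no prime factor in $I$. Now use $\gamma N\ge N^{1/2+\eps}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smoothing}]
Let $\Phi$ be the convolution of $\one_{[s,s+\gamma)}$ with a smooth probability density of width $\delta\gamma$. By \eqref{count} and Lemma \ref{rare},
\[
\sum_{n\in K_{s,\gamma}(N)}\beta(n)=\sum_n\beta(n)W(n)\Phi(\arg n)+O\big(\gamma N(\log N)^{-B}\big).
\]
The mean of $\Phi$ is $\gamma/2\pi$, and its $j$th Fourier coefficient is $O_l(\gamma(1+\delta\gamma|j|)^{-l})$ for every $l$. Summation over associates leaves only the frequencies $j=4k$. Those with $|k|>H$ contribute $O(1)$, since $\delta\gamma H\ge N^{\eta/2}$. The term $k=0$ equals $\frac\gamma{2\pi}\sum_{n\in B_N}\beta(n)$, up to the same error as above. Divide by $|K_{s,\gamma}(N)|=(1+O(N^{-\eps}))\gamma N/2$.
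\end{proof}

\begin{proof}[Proof of Lemma \ref{decomp}]
Let $g_0$ be the restriction of $g$ to ideals all of whose prime factors have norm at most $Q$. Let $\ell(\fa):=\Lambda(\fa)/\log\N(\fa)$ for $\N(\fa)>Q$, and $\ell(\fa):=0$ otherwise. Put
\[
g^*:=g_0*\sum_{j\ge0}\frac{z^j}{j!}\,\ell^{*j}.
\]
This function is multiplicative, and its Euler factors are majorized by $(1-u)^{-2}$. It agrees with $g$ at primes and at prime powers of norm at most $Q$. Only $j\le1/\eta$ matter for norms up to $N$, so it suffices to decompose $g_0$ and $\ell$.

Number the prime ideals of norm at most $Q$ by $1,\dots,J$. For $\fa$ in the support of $g_0$, list its prime factors in order, with multiplicity. Cut the list into blocks, closing a block as soon as its norm exceeds $Q$. This gives a unique factorization $\fa=\fa_1\cdots\fa_r$ with $r\le1+1/\eta$ and $\N(\fa_i)\le Q^2$, where the last block is unclosed and possibly trivial. The only conditions linking different blocks are $u_i\le v_{i+1}$. Here $u_i$ and $v_i$ are the largest and smallest indices in $\fa_i$, and $v_r:=J$ for a trivial block. We separate them by
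\[
\one_{u\le v}=\int_0^1D(\theta)e\big((v-u)\theta\big)\,d\theta,\qquad D(\theta):=\sum_{0\le j\le J}e(-j\theta),\qquad\|D\|_1\ll\log N .
\]
Dyadic subdivision now decomposes $g_0$ into products of short factors.

Next, write $\ell$ as the sum of the pieces $\ell(\fa)\chi(\N(\fa)/M)$. Those with $M\le2Q$ are short. Each other piece is $\Lambda$ times a smooth weight. For norms up to $N$ and $J':=\lceil1/\eta\rceil$, Heath-Brown's identity \cite{HB82} gives
\begin{equation}\label{HB}
\Lambda=\sum_{j=1}^{J'}(-1)^{j-1}\binom{J'}j\,(\mu_{\Z[i]}\one_{\N\le Q})^{*j}*1^{*(j-1)}*\log\N .
\end{equation}
Apply the partition of unity to each variable and separate variables. The M\"obius factors are short and the others are smooth.
\end{proof}

\begin{proof}[Proof of Lemma \ref{means}]
Part (a) is the large sieve for the characters $\xi^k$ \cite[Lemma 3.2]{JT}, as $|F|\le\tau^{O(1)}$.

For each of the three choices of $c$, Coleman's zero-free region \cite{Col} gives
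\[
\sum_{x<\N(\fa)\le x'}\frac{c(\fa)\xi^k(\fa)}{\N(\fa)}\ll\exp\big(-(\log x)^{1/10}\big)\qquad\big(x'\le2x,\ \ 0<|k|\le\exp((\log x)^{10/9})\big);
\]
see \cite[Lemma 3.4]{JT}. For $x\ge P/4$ this covers $0<|k|\le N$. Partial summation gives $\widehat f(k)\ll_BM_0(\log N)^{-B}$ for regular $f$, and (b) follows from (a) by Cauchy--Schwarz.

For a smooth factor $f$ of size $M_1$ and $k\ne0$, Mellin inversion gives
\begin{equation}\label{mellin}
\widehat f(k)\ll M_1^{1/2}\int_\R|L(\tfrac12+it,\xi^{|k|})|\,(1+|t|)^{-A}dt .
\end{equation}
By Theorem \ref{C} and Minkowski's inequality, $\sum_k|\widehat f(k)|^4\ll M_1^2H^{3/2+\eta}$. Part (c) follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dichotomy}]
Every subsum is less than $1$ or greater than $\sigma-1$. Hence adding a term $x_i\le\sigma-2$ to a subsum below $1$ keeps it below $1$. The first claim follows by induction. Now let $\sigma\ge5/2$. If at most two terms exceed $\sigma-2$, delete them. Otherwise delete any two such terms; their sum exceeds $1$, so the rest have sum less than $1$.
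\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(a) By Lemma \ref{rare} and the divisor bound, we may replace $g$ by $g^*$. Apply Lemma \ref{smoothing} with $B=2$, decompose $g^*$, and split $\one_I$ dyadically. Discard the products whose support misses that of $W$, and separate variables. It then suffices to prove, for every $B$, that
\begin{equation}\label{goal}
\sum_k\prod_{i=0}^r|\widehat{f_i}(k)|\ll_BN(\log N)^{-B}.
\end{equation}
Here $f_0$ is regular of size $M_0\le2Q$, each of $f_1,\dots,f_r$ is short or smooth, and their sizes satisfy $N(\log N)^{-O(1)}\ll M_0M_1\cdots M_r\ll N$. Define $x_i$ by $M_i=H^{x_i}$, and put $\sigma:=x_1+\dots+x_r$, so that $H^\sigma\ge N^{1-2\eta}$.

If $f_1,\dots,f_r$ split into two products of size at least $H$, then Lemma \ref{means}(b) gives \eqref{goal}. Suppose that they do not.

If $\kappa=2/5$, then $\sigma\ge5/2$, and factors of size above $H^{1/2}$ are not short. By Lemma \ref{dichotomy}, $f_1*\dots*f_r=F*F'$, where $F$ consists of at most two smooth factors and $F'$ has size below $H$. Bound $\widehat{f_0}$ trivially, and use Cauchy--Schwarz with Lemma \ref{means}(a),(c). The left side of \eqref{goal} is
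\[
\ll M_0(M_1\cdots M_r)^{1/2}H^{5/4+\eta}\ll Q^{1/2}N^{1/2}H^{5/4+\eta}\ll N^{1-\eps}.
\]

If $\kappa=1/2$, then $H^{\sigma-2}\ge N^{2\eps-4\eta}>2Q^2$. By Lemma \ref{dichotomy}, the short factors form a product of size below $H$, to which we apply Cauchy--Schwarz and Lemma \ref{means}(a). The other factors are smooth, and we bound them by \eqref{mellin} and the Lindel\"of hypothesis. The left side of \eqref{goal} is $\ll Q^{1/2}N^{1/2}H^{1+\eta}\ll N^{1-\eps/2}$.

(b) Apply Lemma \ref{smoothing}, split $\one_I$, $\one_{I'}$ and $g$ dyadically, and separate variables. We again reach \eqref{goal}, now with $f_0$ regular and just two further factors. Their sizes satisfy $M_1\ge N^{1/2}/2\ge H$ and $M_2\ge N^{1-2\eta}/M_1\ge H$. Lemma \ref{means}(b) applies.
\end{proof}

\subsection{Comparison with the disk}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume $\eps\le1/100$. By duality, we must show that $\Delta(b\circ\Omega)\ll(\log N)^{-1/20}$ uniformly over sequences $|b|\le1$. Let $\Omega_I$ count the prime factors in $I$ with multiplicity. Following Ramar\'e's identity as used in \cite{MT}, put
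\[
\beta(\fa):=b(\Omega(\fa))\sum_{\fp\in I,\ \fp\mid\fa}\frac1{1+\Omega_I(\fa/\fp)} .
\]
Then $|\beta|\le1$, and $\beta=b\circ\Omega$ outside the second exceptional set in Lemma \ref{rare}.

For $0\le j\le2\log N$, write $b(j)=\int_0^1c(\theta)e(j\theta)\,d\theta$ with $c\ll\log N$. Since $1/(1+j)=\int_0^1u^jdu$, on $B_N$ we have
\begin{equation}\label{ramare}
\beta=\int_0^1\!\!\int_0^1c(\theta)e(\theta)\,(\one_I*g_{\theta,u})\,du\,d\theta,\qquad g_{\theta,u}:=e(\theta\Omega)\,u^{\Omega_I}.
\end{equation}
Proposition \ref{key}(a) gives $\Delta(\beta)\ll1/\log N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The case $\gamma=2\pi$ of \cite[Theorem A]{BG} states that
\begin{equation}\label{disk}
\sup_{x\in X}\Big|\E_{n\in B_N}f(T^{\Omega(n)}x)-\int_Xf\,d\mu\Big|\longrightarrow0 .
\end{equation}
Together with Theorem \ref{B}, this proves (a).

For (b), take $\kappa=1/2$, and let $\omega(\fa)$ count the prime factors of $\fa$ in $I'$. On $B_N$ we have $\omega\in\{0,1\}$ and $\omega\cdot(\one_I*g_{\theta,u})=e(\theta)\,\one_I*\one_{I'}*g_{\theta,u}$. Multiply \eqref{ramare} by $\omega$. Proposition \ref{key}(b) and Lemma \ref{rare} then give $\Delta(\omega\cdot b\circ\Omega)\to0$, uniformly for $|b|\le1$. Since $f\ge0$, the sector average is therefore at least
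\[
\E_{n\in B_N}\omega(n)f(T^{\Omega(n)}x)-o(1)=\sum_{\fp\in I'}\frac{|B_{N/\N(\fp)}|}{|B_N|}\E_{m\in B_{N/\N(\fp)}}f(T^{\Omega(m)}Tx)-o(1).
\]
By \eqref{disk} and Mertens' theorem, this tends to $\log(1+2\eps-8\eta)\int f\,d\mu$ uniformly in $x$. Let $\eta\to0$.
\end{proof}

\section{Proof of the Multiplicative Results}

\subsection{Auxiliary results}
Given a large $Z$, define $x_0:=Z$ and $x_l-x_l^{9/10}:=x_{l-1}$. Cut each annulus $x_{l-1}<|z|^2\le x_l$ into $\lceil x_l^{1/10}\rceil$ congruent polar \emph{cells}. A cell at norm $x$ has diameter $O(x^{2/5})$. Stucky's theorem \cite[Theorem 1.1]{Stucky}, with prime powers removed trivially, gives
\begin{equation}\label{cells}
\sum_{p\in\mathcal C}\log\N(p)=\Big(\frac4\pi+o(1)\Big)\operatorname{area}(\mathcal C)\qquad(Z\to\infty),
\end{equation}
uniformly over cells $\mathcal C$, where $p$ runs over prime elements. Norms, convolutions and Fourier coefficients on the circle refer to normalized Haar measure.

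\begin{lemma}\label{gap}
Let $d\ge2$, and let $\nu_1,\dots,\nu_d\ge0$ be functions on the circle with $\sum_j\nu_j\le1$. Then $\sum_j\sup_{h\ne0}|\widehat{\nu_j}(h)|\le\sinc(\pi/d)$.
\end{lemma}

\begin{proof}
Let $\alpha_j$ be the mean of $\nu_j$. For $h\neq0$, among functions with values in $[0,1]$ and mean $\alpha_j$, the integral against $\cos(h\theta+\varphi)$ is largest for the indicator of a superlevel set of the cosine. Hence $|\widehat{\nu_j}(h)|\le\sin(\pi\alpha_j)/\pi$. Now use concavity of the sine and $\frac1d\sum_j\alpha_j\le\frac1d\le\frac12$.
\end{proof}

\subsection{Sector-disk comparison}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\mathcal F$ be the family of functions $F(n)=g(S_ny)$ with $\|g\|_\infty\le1$ and $y\in Y$. Partition the primes into classes $P_1,\dots,P_d$, some possibly empty, on which $S_p$ is constant. For $F\in\mathcal F$ there are $F_j\in\mathcal F$ with $F(pm)=F_j(m)$ for all $p\in P_j$.

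Fix $\gamma$, and put $Z:=(C_0/\gamma)^{10}$ with $C_0$ large in terms of $d$ and $\delta$. Thus $\log Z\asymp\log(4\pi/\gamma)$. Define
\[
A_F(s,x):=\frac2{\gamma x}\sum_{n\in K_{s,\gamma}(x)}F(n),\qquad E_F(s,x):=A_F(s,x)-\frac1{\pi x}\sum_{n\in B_x}F(n).
\]
Then $E_F(\cdot,x)$ is $A_F(\cdot,x)$ minus its mean. We have $\|A_F(\cdot,x)\|_1\ll1$ for all $x$, and $A_F(s,x)\ll1$ for $x\ge Z$.

\smallskip
\emph{Step 1: an integral equation.} Let $x\ge Z^2$, and sum $F(n)\log\N(n)=\frac14F(n)\sum_{q\mid n}\Lambda(q)$ over $K_{s,\gamma}(x)$. By \eqref{count}, replacing $\log\N(n)$ by $\log x$ costs $O(\gamma x)$. Also by \eqref{count}, the proper prime powers and the primes of norm at most $Z$ contribute $O(\gamma x\log Z)$. Hence
\[
\frac{\gamma x}2A_F(s,x)\log x=\frac14\sum_j\sum_mF_j(m)\sum_{\substack{p\in P_j,\ \N(p)>Z\\ pm\in K_{s,\gamma}(x)}}\log\N(p)+O(\gamma x\log Z).
\]
In each cell, spread the mass $\sum_{p\in P_j}\log\N(p)$ uniformly over the cell, and call the resulting density $\varrho_j$. For a given $m$, the innermost sum runs over a planar sector of radius $(x/\N(m))^{1/2}$. Replacing it by the integral of $\varrho_j$ affects only the cells that meet the boundary. By \eqref{cells} these have mass $O((x/\N(m))^{9/10})$. Only $\N(m)<x/Z$ occur, so the total error is $O(xZ^{-1/10})=O(\gamma x)$.

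Put $\nu_{j,v}(\theta):=\frac\pi4\varrho_j(v^{1/2}e^{i\theta})$. In polar coordinates we obtain
\[
A_F(s,x)\log x=\sum_j\int_Z^x\big(\nu_{j,v}*A_{F_j}(\cdot,x/v)\big)(s)\,\frac{dv}v+O(\log Z).
\]
If $C_0$ is large, \eqref{cells} gives $\sum_j\nu_{j,v}\le(1-\delta)/\sinc(\pi/d)\le2$. By the $L^1$ bound, the range $v>x/Z$ contributes $O(\log Z)$. Subtracting the mean over $s$, we find
\begin{equation}\label{integral}
E_F(s,x)\log x=\sum_j\int_Z^{x/Z}\big(\nu_{j,v}*E_{F_j}(\cdot,x/v)\big)(s)\,\frac{dv}v+O(\log Z).
\end{equation}

\emph{Step 2: contraction.} Let $D(x):=\sup_{F\in\mathcal F}\|E_F(\cdot,x)\|_2$. It is measurable, because $xD(x)$ is a step function. Take $L^2$ norms in \eqref{integral} and apply Lemma \ref{gap}:
\[
D(x)\log x\le U(x):=(1-\delta)\int_Z^xD(v)\,\frac{dv}v+C\log Z .
\]
After enlarging $C$, this holds for all $x\ge Z$. Hence $dU/d\log x\le(1-\delta)U/\log x$ almost everywhere, and so
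\[
U(x)\le C(\log Z)^\delta(\log x)^{1-\delta}.
\]
Now return to \eqref{integral} and use $\|\nu_{j,v}*E\|_\infty\le2\|E\|_2$. This gives, for $x\ge Z^2$,
\[
\sup_s|E_F(s,x)|\ll\frac{U(x)}{\log x}\ll\Big(\frac{\log Z}{\log x}\Big)^\delta .
\]
For $N\ge Z^2$, \eqref{count} shows that the difference in the theorem is $E_F(s,N)+O(N^{-1/4})$. For $N<Z^2$ the theorem is trivial.
\end{proof}

\subsection{The exact range}

\begin{proof}[Proof of Theorem \ref{E}]
Theorem \ref{D} shows that (i) implies (ii). Under the hypotheses of (iii), the disk averages converge to $\int g\,d\nu$ by \cite[Theorem E]{DLMS}, so (ii) implies (iii).

Suppose that (i) fails. We bias a multiplicative function through its values at large primes, as one does for short intervals (see \cite{MT}). Choose $0<\delta\le1/20$ and large $N_1,N_2,\dots$ with $N_{t+1}>N_t^2$ and $\gamma_{N_t}\le N_t^{-\delta}$. Fix $t$, and write $N=N_t$, $\gamma=N^{-\delta}$ and $K_t=K_{0,\gamma}(N)$.

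Let $\mathcal A_t$ consist of the $n=pm\in K_t$ with $\N(n)>N/4$, $p$ prime, $m$ primitive and $\N(m)\le N^{\delta/3}$. Let $\mathcal Q_t$ be the set of ideals $(p)$ that occur. Their norms lie in $(N^{1/2},N]$, so each $n\in\mathcal A_t$ is divisible by exactly one of them, to the first power. By \eqref{cells}, each $m$ gives $\gg\gamma N/(\N(m)\log N)$ primes $p$. Summing over $m$ gives $|\mathcal A_t|\ge c|K_t|$ with $c=c(\delta)>0$.

Each $(p)\in\mathcal Q_t$ divides only one element of $K_t$. Indeed, let $pm$ be as above and let $pm'\in K_t$. Then $\N(m')<4\N(m)$ and $|\operatorname{Im}(m'\overline m)|\le2\N(m)\gamma<1$. So $m'$ is a positive real multiple of $m$. As $m$ is primitive, the multiplier is an integer less than $2$, and $m'=m$.

Define a completely multiplicative $a$ on ideals, with values $\pm1$, as follows. Set $a(\fp)=-1$ for $\fp\notin\bigcup_t\mathcal Q_t$. Once the values on $\mathcal Q_1,\dots,\mathcal Q_{t-1}$ are chosen, the sum of $a$ over $K_t\setminus\mathcal A_t$ is determined. Choose the values on $\mathcal Q_t$ so that $a$ is constant on $\mathcal A_t$, with the same sign as that sum. Then $|\E_{n\in K_t}a(n)|\ge c$ for all $t$.

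Finally, $\sum_{\fp\in\mathcal Q_t}1/\N(\fp)\ll|K_t|N_t^{\delta/3-1}\ll N_t^{-2\delta/3}$, which is summable over $t$. So the action $S_ny=a(n)y$ on $\{\pm1\}$ is finitely generated and strongly uniquely ergodic, with $\nu$ uniform. For $g(y)=y$ it violates (iii).
\end{proof}

\section{Arithmetic and Dynamical Consequences}

\subsection{Equidistribution of \texorpdfstring{$\Omega$}{Omega}}

\begin{corollary}
Fix $0<\eps<1/3$, $q\ge2$ and an irrational $\alpha$. Uniformly over sectors of width at least $N^{-2/5+\eps}$, the values $\Omega(n)$ equidistribute modulo $q$, the values $\alpha\Omega(n)$ equidistribute modulo $1$, and the Liouville function $(-1)^{\Omega(n)}$ has mean $o(1)$. In every sector of width at least $N^{-1/2+\eps}$, each residue class modulo $q$ is attained by $\Omega$ with proportion at least $q^{-1}\log(1+2\eps)-o(1)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{A} to the rotations by $1$ on $\Z/q\Z$ and by $\alpha$ on $\R/\Z$.
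\end{proof}

\subsection{Gaussian primes in narrow sectors}

\begin{corollary}\label{primes}
Fix $\eps,B>0$. Uniformly in $s$ and in $N^{-1/3+\eps}\le\gamma\le2\pi$,
\[
\sum_{n\in K_{s,\gamma}(N)}\Lambda(n)=\frac{2\gamma N}\pi\Big(1+O_{\eps,B}\big((\log N)^{-B}\big)\Big).
\]
\end{corollary}

\begin{proof}
We use Section 3 with $\kappa=1/3$, $\eps\le1/100$ and $\eta=\eps/100$. By the prime ideal theorem, it suffices to show that $\Delta(\Lambda)\ll(\log N)^{-B}$ for every $B$. Lemma \ref{smoothing}, \eqref{HB} and separation of variables reduce this to a bound of the form \eqref{goal}. Now every factor is short or smooth, and every factor of size at least $P$ is regular.

Bound the factors of size below $P$ trivially. Let the others have sizes $M_1\ge\dots\ge M_r$, so that $M_1\cdots M_r\ge N^{1-\eta}\ge H^3$. If the first $r-1$ of them split into two products of size at least $H$, apply Lemma \ref{means}(b) with $f=f_r$. Suppose that they do not.

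If $M_r\le H^{1/2}$, apply Lemma \ref{dichotomy} to the first $r-1$ factors. It gives at most two smooth factors whose complement, including $f_r$, has size at most $H^{3/2}$. We then use Lemma \ref{means}(a),(c). If $M_r>H^{1/2}$, then all the factors are smooth, and $r\le4$ because there is no splitting. We then use Lemma \ref{means}(c) twice. In both cases Cauchy--Schwarz gives the bound $N^{1/2+o(1)}H^{3/2+\eta}\ll N^{1-\eps}$.
\end{proof}

\subsection{The exponent in the sector-disk comparison}

\begin{proposition}\label{exponent}
For each $d\ge2$, Theorem \ref{D} fails for every $\delta>1-\sinc(\pi/d)$, even when $\gamma=\pi/4$.
\end{proposition}

\begin{proof}
Put $\rho:=\sinc(\pi/d)$. Let $a$ be completely multiplicative on ideals, with $a(p)=e(-j/d)$ when $4\arg p\in2\pi j/d+[-\pi/d,\pi/d)$ modulo $2\pi$. The function $h(n):=\sum_{\N(\fa)=n}a(\fa)\xi(\fa)$ is multiplicative on the positive integers and is bounded by their divisor function. Corollary \ref{primes} and partial summation in the angle give $\sum_{l\le x}h(l)\log l=\rho x+O_B(x(\log x)^{-B})$ for every $B$, where $l$ runs over rational primes.

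Under these hypotheses, \cite[Theorem 1]{GK} gives
\[
\sum_{n\le N}h(n)=(c+o(1))N(\log N)^{\rho-1},\qquad c=\frac1{\Gamma(\rho)}\prod_l\Big(1-\frac1l\Big)^\rho\sum_{j\ge0}\frac{h(l^j)}{l^j}.
\]
No Euler factor vanishes, so $c\ne0$. Let $S_ny=a(n)y$ on the $d$th roots of unity, and take $F=a$ and $\gamma=\pi/4$ in the proof of Theorem \ref{D}. Then $\int E_F(s,N)e^{4is}ds$ is a fixed nonzero multiple of $N^{-1}\sum_{n\le N}h(n)$. Hence $\sup_s|E_F(s,N)|\gg(\log N)^{\rho-1}$.
\end{proof}

\section{Concluding Remarks}

\noindent\textbf{Widths between $N^{-1/2}$ and $N^{-2/5}$}\\
Our method meets two obstructions at $2/5$. For three smooth factors of size $N^{1/3}$, it needs a third moment smaller than $N^{1/2}$, while Theorem \ref{C} gives $H^{5/4+\epsilon}$. This is the exponent that Heath-Brown's theorem gives for the sixth moment of $\zeta$. Moreover, once $H>N^{2/5}$, five factors of size $N^{1/5}$ fall under neither case of the proof of Proposition \ref{key}. A larger exponent by this route would require new estimates for both configurations.

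\medskip
\noindent\textbf{The role of large primes}\\
The counterexample in Theorem \ref{E} differs from the Liouville function only on a set of primes with convergent reciprocal sum. Any proof of a polynomial range in Theorem \ref{A} must therefore use the behaviour of $\Omega$ at large primes. Here that information enters through the constant value $z$ in Lemma \ref{decomp}.

\end{document}
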